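\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem*{remark*}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}
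\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Sol}{Sol}

\begin{document}
\title{Symplectic periods of non-unitary representations of $\GL_{2n}(\R)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the irreducible representations of $\GL_{2n}(\R)$ with regular
infinitesimal character that admit an $\Sp_{2n}(\R)$-invariant functional,
with no unitarity assumption. They are those whose Langlands parameter is of
Speh type and satisfies an explicit condition on signs.

We also prove that the parameter of a distinguished irreducible
representation is of Speh type for every infinitesimal character. The known
criterion for distinction of Speh representations is recovered as a corollary.
\end{abstract}
\maketitle

\section{Introduction}

The local theory of symplectic periods concerns the pair $G=\GL_{2n}(\R)$,
$H=\Sp_{2n}(\R)$. A Casselman--Wallach representation $\pi$ of $G$ is
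\textbf{distinguished} if the space $\Hom_H(\pi,\C)$ of continuous invariant
functionals is non-zero. For irreducible $\pi$ this space has dimension at
most one \cite{AS}, so the problem is to decide when it vanishes.

For unitary $\pi$ the problem was solved in \cite{GOSS,AOS}. The essential
case is that of the Speh representations $\delta_m$ of $G$. Gourevitch, Sahi
and Sayag \cite{GSS} proved by local methods that $\delta_m$ is distinguished
exactly when $n$ is even. In this paper we extend their criterion beyond the
unitary dual.

To state the results, let $L(\varphi)$ be the irreducible representation with
Langlands parameter $\varphi$, a semisimple representation of the Weil group
$W_\R$. One-dimensional parameters are characters of $\R^\times$. We write $x$
for the identity character, and $\nu$ for $|x|$ and for $|\det|$. For an
$n$-dimensional parameter $\psi$ put
$$\psi^\sharp:=\nu^{-1/2}\psi\oplus\nu^{1/2}\psi .$$
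Parameters of this form are said to be \textbf{of Speh type}. The parameter
$\psi^\sharp$ determines $\psi$.

\begin{introthm}\label{thm:A}
Let $\pi$ be an irreducible Casselman--Wallach representation of $G$ with
regular infinitesimal character. Then $\pi$ is distinguished if and only if
both of the following hold.
\begin{enumerate}[(i)]
\item $\pi\cong L(\psi^\sharp)$ for some $n$-dimensional parameter $\psi$.
\item No two one-dimensional summands $\chi,\chi'$ of $\psi$ satisfy
$\chi/\chi'=x^k\sgn(x)$ with $k\in\Z$.
\end{enumerate}
\end{introthm}

Condition (ii) says that the principal series $\chi\times\chi'$ of
$\GL_2(\R)$ are all irreducible. There is no condition on the two-dimensional
summands of $\psi$. For example, let $i_n$ be the number of involutions in
$S_n$, including the identity, and let $f_n$ be the number of those without
fixed points. Then exactly $2i_n-f_n$ irreducible representations with the
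infinitesimal character of the trivial representation are distinguished.

Condition (i) is necessary in complete generality.

\begin{introthm}\label{thm:B}
The Langlands parameter of every distinguished irreducible
Casselman--Wallach representation of $G$ is of Speh type.
\end{introthm}

The infinitesimal character of $\delta_m$ is regular for $m\ge n$. A
translation argument handles the remaining $m$, and we recover the statement
of \cite[Theorem A]{GSS} on $H$-invariant functionals.

\begin{introcor}\label{cor:C}
For $m\geq1$, the representation $\delta_m$ is distinguished if and only if
$n$ is even.
\end{introcor}

\begin{remark*}
We do not obtain a full classification at singular infinitesimal characters.
Theorem \ref{thm:A} is false without the regularity assumption. Indeed, the
unitary representation $1_{\GL_4}\times1_{\GL_2}$ is distinguished by
\cite{GOSS}, but it corresponds to $\psi=\nu^{-1}\oplus1\oplus\nu$, which
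violates (ii). The results of \cite{GSS} on the Siegel parabolic subgroup and
on the maximal compact subgroup of $H$ are not generalized here.
\end{remark*}

\subsection{Related results}
For non-unitary representations of $G$, the closest earlier result known to us
is the necessary condition on the annihilator variety due to Vogan \cite{V4}
and Gourevitch--Sayag \cite{GS}. It is an ingredient of our proof.

Over $p$-adic fields, Mitra \cite{Mit} treated $\GL_4$ and $\GL_6$. Mitra,
Offen and Sayag \cite{MOS} classified the distinguished ladder
representations, and the term ``Speh type'' is taken from their work. Shtotland
\cite{Sht} studies representations with Iwahori-fixed vectors through relative
Langlands duality.

Passing to hyperfunctions on the flag manifold of a dual real form is the
method used by Flensted-Jensen \cite{FJ} and Oshima--Matsuki \cite{OM} to
describe discrete series of symmetric spaces. Translation functors have been
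applied to branching multiplicities by Kobayashi and Speh \cite{KoSp}.

\subsection{Structure of the proof}
In \S\ref{sec:coh} we express distinction, for regular infinitesimal
character, as the non-vanishing of a local cohomology group. This is the
cohomology of a perverse sheaf on a complex flag variety with supports in the
quaternionic flag manifold. The orbits that meet this manifold account for the
parameters of Speh type.

In \S\ref{sec:exist} we assume condition (ii) and construct a non-zero class.
It comes from the real locus of a resolution of the orbit closure, which turns
out to be orientable.

In \S\ref{sec:non} we show that non-vanishing is inherited when an extreme
summand is deleted from $\psi$. If (ii) fails, repeated deletion leads to a
representation whose nilpotent orbit has odd rank, and such a representation
is not distinguished. This proves Theorem \ref{thm:A}.

In \S\ref{sec:sing} we prove an identity relating invariant functionals on two
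different translates of a module. We use it to pass between regular and
singular infinitesimal characters, and so obtain Theorem \ref{thm:B} and
Corollary \ref{cor:C}.

\section{Preliminaries}

\subsection{Notation}
A \emph{module} is a Harish-Chandra module of finite length for some
$\GL_N(\R)$. We write $[M]$ for its class in the Grothendieck group and
$\times$ for normalized parabolic induction. Let $\fg,\fh$ be the complexified
Lie algebras of $G,H$, and put
$$\Phi(M):=\Hom_{\fh}(M,\C).$$
By automatic continuity \cite{BD}, $\Phi(M)$ is the space of continuous
$H$-invariant functionals on the Casselman--Wallach globalization of $M$.

Infinitesimal characters are multisets of $N$ complex numbers, and are
understood in the generalized sense. For $\lambda\in\C^n$ let $\lambda^\sharp$
be the union of the \emph{pairs} $\{\lambda_i-\half,\lambda_i+\half\}$. It is
regular if and only if $\lambda_i-\lambda_j\notin\{0,\pm1\}$ for $i\ne j$.

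\subsection{Standard modules and Speh representations}
We identify an irreducible parameter $\tau$ with the corresponding
representation of $\GL_1(\R)$ or $\GL_2(\R)$, and attach to it an
\emph{interval}. The character $|x|^p\sgn^e$ has interval $[p,p]$. For
$q-p\in\Z_{>0}$, the essentially discrete series $D(p,q)$ with infinitesimal
character $\{p,q\}$ has interval $[p,q]$. We also put
$D(p,p):=|x|^p\oplus|x|^p\sgn$.

Write $\tau\prec\tau'$ if $p'-p$ and $q'-q$ are both positive integers. A
sequence $\tau_1,\dots,\tau_k$ is \emph{ordered} if there are no $i<j$ with
$\tau_j\prec\tau_i$.

\begin{thm}[see \cite{Moe,V3}]\label{thm:std}\
\begin{enumerate}[(i)]
\item Unless $\tau\prec\tau'$ or $\tau'\prec\tau$, the module
$\tau\times\tau'$ is irreducible and isomorphic to $\tau'\times\tau$.
\item The product $I(\varphi):=\tau_1\times\dots\times\tau_k$ of an ordered
sequence depends only on $\varphi=\bigoplus\tau_i$, and $L(\varphi)$ is its
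unique irreducible submodule.
\item If $L(\varphi)$ and $L(\varphi')$ are unitary, then
$L(\varphi)\times L(\varphi')\cong L(\varphi\oplus\varphi')$.
\end{enumerate}
\end{thm}

Part (ii) is the Langlands classification combined with (i), since an ordered
sequence can be sorted by $\operatorname{Re}(p+q)$ through exchanges of
adjacent incomparable terms.

For $m\in\Z_{\geq0}$ and $a\in\C$ put
$\delta_m(a):=L\big(\bigoplus_{i=0}^{n-1}D(a+i,a+m+i)\big)$. This is a twist
of $\delta_m$ by a power of $\nu$, and such twists do not affect distinction.
We also put $U(\psi):=L(\psi^\sharp)$. Thus $U(\chi)=\chi\circ\det$, and
$U(D(p,q))$ is the module $\delta_{q-p}(p-\half)$ of $\GL_4(\R)$.

\begin{thm}[\cite{Speh,V3}, see also \cite{KV}]\label{thm:Speh}\
\begin{enumerate}[(i)]
\item There is a coherent family $\Theta(A;B)$ of virtual modules, indexed by
$A,B\in(a+\Z)^n$ and skew-symmetric in the entries of $A$ and in those of $B$,
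such that for all $a'\in a+\Z$ and $m\ge0$
$$\Theta(a',\dots,a'+n-1;\ a'+m,\dots,a'+m+n-1)=[\delta_m(a')].$$
\item Let $C(\tau):=(\nu^{-1/2}\tau\times\nu^{1/2}\tau)/U(\tau)$. If $\tau$ is
a character with interval $[p,p]$, then $C(\tau)=D(p-\half,p+\half)$. If
$\tau=D(p,q)$ with $q-p\geq2$, then $C(\tau)$ is the irreducible module
$D(p-\half,q+\half)\times D(p+\half,q-\half)$.
\end{enumerate}
\end{thm}

The family in (i) is obtained by cohomological induction from $\GL_n(\C)$.

\subsection{Translation functors}
Let $S=\C^N$ be the standard representation, and let $M$ have an infinitesimal
character. Let $F_aM$ be the summand of $M\otimes S$ whose infinitesimal
character is obtained by replacing one entry $a$ by $a+1$. Let $E_aM$ be the
summand of $M\otimes S^*$ obtained by replacing one entry $a+1$ by $a$. If
there is no such entry, the summand is zero. We use the following standard
properties (see \cite[Chapter VII]{KV}).
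\begin{enumerate}[(T1)]
\item The functors $E_a$ and $F_a$ are exact and biadjoint.
\item $E_a(M_1\times M_2)$ has a filtration with quotients $E_aM_1\times M_2$
and $M_1\times E_aM_2$. The same holds for $F_a$.
\item On a coherent family, $F_a$ gives the sum over all ways of raising a
coordinate $a$ to $a+1$, and $E_a$ gives the sum over all ways of lowering a
coordinate $a+1$ to $a$.
\end{enumerate}
Let $m_a$ be the multiplicity of $a$ in the infinitesimal character of $M$. By
(T3), $[E_aF_aM]-[F_aE_aM]=(m_a-m_{a+1})[M]$. Hence for $M\neq0$
\begin{equation}\label{=faithful}
m_a>m_{a+1}\ \Rightarrow\ F_aM\ne0,\qquad\qquad
m_a<m_{a+1}\ \Rightarrow\ E_aM\ne0 .
\end{equation}

\subsection{Annihilator varieties}
For irreducible $\pi$, let $\cO(\pi)$ be the nilpotent orbit that is dense in
the associated variety of the annihilator of $\pi$.

\begin{thm}[{\cite[Theorem 8.4]{V4}, \cite[Corollary C]{GS}}]\label{thm:GS}
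If $\pi$ is distinguished, then $\cO(\pi)$ meets $\fh^\perp$.
\end{thm}

Let $\pi=L(\varphi)$ be a module of $\GL_N(\R)$ with infinitesimal character
$\{c_1,\dots,c_N\}$, where $c_j=j-\frac{N+1}2$. Following \cite{ABV}, define an
involution $y$ on the standard basis $v_1,\dots,v_N$ of $\C^N$. It exchanges
$v_i$ and $v_j$ if $D(c_i,c_j)\subset\varphi$, and $yv_j=(-1)^{j+e}v_j$ if
$|x|^{c_j}\sgn^e\subset\varphi$.

\begin{thm}[\cite{V2,Tr}]\label{thm:dual}
The partition of $\cO(\pi)$ is the transpose of the Jordan type of a generic
strictly upper triangular matrix that anticommutes with $y$.
\end{thm}

Indeed, $y$ and the standard flag define a $\GL_p\times\GL_q$-orbit on the flag
variety, and hence an irreducible module of $\mathrm U(p,q)$. This module is
the Vogan dual of $\pi$, and duality transposes the partition \cite{V2}. Its
associated variety is the moment map image of the conormal bundle to the orbit
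\cite{Tr}.

\section{Invariant functionals and local cohomology}\label{sec:coh}

\subsection{The dual symmetric space}
Equip $\C^{2n}$ with the form $(v,w)=\sum v_iw_i$, and let
$K=\mathrm O(2n,\C)$. Let $J$ be the matrix of the standard symplectic form.
The map $c(v)=J\bar v$ makes $\C^{2n}$ a vector space over the quaternions
$\HH$. Its centralizer is $G^d\cong\GL_n(\HH)$. The group
$K^d=G^d\cap\Sp_{2n}(\C)$ is maximal compact in $G^d$, and
$K\cap G^d=\SO^*(2n)$.

Let $X$ be the variety of flags $V=(V_1\subset\dots\subset V_n=\C^{2n})$ with
$\dim V_i=2i$. From now on all real structures are those induced by $c$. Thus
$X_\R$ is the manifold of full flags in $\HH^n$, and it is simply connected.
Let $\ell_i$ be the line bundle $\det(V_i/V_{i-1})$. Over $X_\R$ it has a
canonical positive ray, spanned by $w\wedge cw$.

Given $\lambda\in\C^n$, we number its coordinates so that each class modulo
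$\Z$ occupies an interval of indices, called a \emph{block}, and so that
$\lambda$ is weakly increasing on each block. Let $\cD_\lambda$ be the sheaf of
twisted differential operators on $X$ attached to
$\bigotimes\ell_i^{\lambda_i-2i+n+1}$. This expression defines an actual
holomorphic line bundle near $X_\R$. Let $\cB_\lambda$ be the sheaf of its
hyperfunction sections on $X_\R$.

We use two classical results. Here $G^+$ is the identity component of $G$.
\begin{itemize}
\item \emph{Flensted-Jensen duality} \cite[Theorem 2.3]{FJ}. The $\fg$-module
of $\SO(2n)$-finite smooth functions on $G^+/H$ is isomorphic to that of the
$\SO^*(2n)$-finite smooth functions on $G^d/K^d$ whose types extend to
$\SO(2n,\C)$. Consequently
$\Phi(M)\cong\Hom_\fg(M,C^\infty(G^d/K^d))$.
\item \emph{The Poisson isomorphism} \cite{KKMOOT}. The center of $U(\fg)$
surjects onto the invariant differential operators on $G^d/K^d$, and its
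eigenvalues on functions are the characters $\lambda^\sharp$. Suppose that
$\lambda_j-\lambda_i\notin\Z_{\le-2}$ for all $i<j$, as is the case for our
numbering. Then the Poisson transform maps $\Gamma(X_\R,\cB_\lambda)$
isomorphically onto the $\lambda^\sharp$-eigenspace.
\end{itemize}
If $M$ has an infinitesimal character and $\Phi(M)\ne0$, then the center of
$U(\fg)$ has an eigenvector in $\Phi(M)$. So the infinitesimal character is of
the form $\lambda^\sharp$. Putting $\cM:=\cD_\lambda\otimes_{U(\fg)}M$, we
obtain by adjunction
\begin{equation}\label{=hyper}
\Phi(M)\neq0\iff\Hom_{\cD_\lambda}(\cM,\cB_\lambda)\ne0 .
\end{equation}
In the rest of \S\ref{sec:coh} and in \S\S\ref{sec:exist}--\ref{sec:non} we
assume that $\lambda^\sharp$ is regular.

\subsection{Orbits and local systems}
The $K$-orbit of a flag $V$ is determined by the symmetric matrix $(a_{ij})$ of
non-negative integers for which $\sum_{i\le k,\,j\le l}a_{ij}$ is the rank of
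the form on $V_k\times V_l$. Its row sums equal $2$. For an involution
$\sigma\in S_n$, let $Q_\sigma$ be the orbit with $a_{i\sigma(i)}=2$ for all
$i$. It consists of the flags $V_i=A_1\oplus\dots\oplus A_i$, where the $A_i$
are planes with $(A_i,A_j)=0$ for $j\ne\sigma(i)$.

For a real flag all the spaces $V_k\cap V_l^\perp$ are $c$-stable, and hence of
even dimension. Therefore \emph{an orbit with a real point is one of the
$Q_\sigma$}.

The reductive part of the stabilizer of a point of $Q_\sigma$ has one factor
$\GL_2(\C)$ for each $2$-cycle of $\sigma$, and one factor $\mathrm O(2,\C)$
for each fixed point. For a fixed point $j$, the plane $V_j/V_{j-1}$ carries a
canonical non-degenerate form. This makes $\ell_j|_{Q_\sigma}$ an equivariant
local system with trivial square. The irreducible equivariant local systems on
$Q_\sigma$ are
$$\cL_e=\bigotimes_{\sigma(j)=j}\ell_j^{e_j},\qquad e_j\in\Z/2 .$$

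Let $\Omega\subset X$ be the open set of flags such that $V_m$ is
non-degenerate whenever $m$ is the last index of a block. Thus
$Q_\sigma\subset\Omega$ if and only if $\sigma$ preserves the blocks. For a
block $\beta$ put $\ell_\beta=\bigotimes_{i\in\beta}\ell_i$, and write
$$\lambda_i-2i+n+1=t_\beta+\mu_i\qquad(i\in\beta,\ \mu_i\in\Z).$$
On $\Omega$, Gram determinants trivialize the bundles $\ell_\beta^{2}$
equivariantly. We use these trivializations and the line bundle
$\bigotimes\ell_i^{\mu_i}$ to identify $\cD_\lambda$-modules on $\Omega$ with
ordinary $\cD$-modules. This identifies $\cB_\lambda|_{\Omega_\R}$ with the
sheaf of ordinary hyperfunctions. The equivariant module $\cM$ is regular
holonomic, so
$$\cP_M:=\Sol(\cM|_\Omega)[\dim X]$$
is a $K$-equivariant perverse sheaf on $\Omega$.

For $\sigma$ preserving the blocks put
$$\psi(\sigma,e):=\bigoplus_{i<\sigma(i)}D(\lambda_i,\lambda_{\sigma(i)})\
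\oplus\bigoplus_{i=\sigma(i)}\chi_i,\qquad
\chi_i:=|x|^{\lambda_i}\sgn^{e_i+\mu_i}.$$
Every parameter of Speh type with infinitesimal character $\lambda^\sharp$ is
$\psi(\sigma,e)^\sharp$ for a unique $(\sigma,e)$. For fixed points $i,j$ in the
same block we have
\begin{equation}\label{=signs}
\chi_i/\chi_j=x^{\lambda_i-\lambda_j}\sgn^{e_i+e_j}.
\end{equation}
So condition (ii) of Theorem \ref{thm:A} says that \emph{$e$ is constant on the
fixed points of each block}.

We need the comparison of the Beilinson--Bernstein and Langlands
classifications in the following form.

\begin{thm}[\cite{BB,V1,HMSW}]\label{thm:BB}
Let $\psi=\psi(\sigma,e)$. Let $\nabla(\sigma,e)$ be the $\cD_\lambda$-module on
$X$ which is the degree zero direct image of the connection $\cL_e$ on
$Q_\sigma$.
\begin{enumerate}[(i)]
\item $\cP_{L(\psi^\sharp)}=\IC(Q_\sigma,\cL_e)$.
\item $\Gamma(X,\nabla(\sigma,e))$ embeds in $I(\psi^\sharp)$, and it is killed
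by $E_{\lambda_i-1/2}$ for every $i$.
\end{enumerate}
\end{thm}

To obtain this from the usual statement, pull back to the full flag variety.
The dense orbit over $Q_\sigma$ has the involution $2i-1\mapsto2\sigma(i)-1$,
$2i\mapsto2\sigma(i)$, and both positions lying over a fixed point $j$ carry
the sign $e_j$. In passing to Langlands parameters, the character at a fixed
position is multiplied by $\sgn$ once for each $2$-cycle that straddles the
position. Here the number of such cycles is even, so the parameter is
$\psi^\sharp$. The pull-back of $\nabla(\sigma,e)$ embeds in the direct image
from the dense orbit, whose space of sections is $I(\psi^\sharp)$. Finally,
$E_{\lambda_i-1/2}$ is the translation to the wall of the $(2i-1)$-st simple
root, and it kills modules pulled back from $X$.

\subsection{A criterion for distinction}
Let $Y$ be a smooth variety defined over $\R$, and let $i:Y_\R\to Y$ be the
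inclusion of its real points. For a complex of sheaves $\cP$ on $Y$ put
$$R(Y,\cP):=H^0_{Y_\R}(Y,\cP)=H^0(Y_\R,i^!\cP).$$
If $\cL$ is a local system, then
\begin{equation}\label{=purity}
i^!\cL[\dim Y]=\cL|_{Y_\R}\otimes\mathrm{or}_{Y_\R}.
\end{equation}

\begin{prop}\label{prop:crit}
If $M$ has regular infinitesimal character $\lambda^\sharp$, then
$\Phi(M)\ne0$ if and only if $R(\Omega,\cP_M)\ne0$.
\end{prop}

\begin{proof}
The manifold $X_\R$ is orientable. So the definition of hyperfunctions as local
cohomology of holomorphic functions gives
$R\mathcal Hom(\cM,\cB_\lambda)=i^!\Sol(\cM)[\dim X]$, see
\cite[Chapter XI]{KS}. By \eqref{=hyper} it remains to show that $X$ may be
replaced by $\Omega$.

An orbit outside $\Omega$ has $a_{kl}\ne0$ for some $k,l$ in different blocks.
The stabilizer of one of its points contains a torus that acts by $t$ on
$\ell_k$, by $t^{-1}$ on $\ell_l$, and trivially on the other line bundles.
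Since $\lambda_k-\lambda_l\notin\Z$, the orbit carries no equivariant twisted
connection. Hence no non-zero equivariant $\cD_\lambda$-module is supported
outside $\Omega$. It follows that $\cM=j_!j^*\cM$ for $j:\Omega\to X$. Then
$\Sol(\cM)=Rj_*j^*\Sol(\cM)$, and $i^!$ commutes with $Rj_*$ by base change.
\end{proof}

\begin{lemma}\label{lem:supp}
Let $\cP$ be an equivariant perverse sheaf on $\Omega$.
\begin{enumerate}[(i)]
\item If $R(\Omega,\cP)\ne0$, then for some $(\sigma,e)$ there is a non-zero
morphism $j_!\cL_e[\dim Q_\sigma]\to\cP$, where $j:Q_\sigma\to\Omega$.
\item If $\cP=\IC(Q_\sigma,\cL_e)$, then the restriction map
$R(\Omega,\cP)\to R(Q_\sigma,\cL_e[\dim Q_\sigma])$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
For an orbit $j:Q\to\Omega$, the complex $j^!\cP$ has locally constant
cohomology in degrees $\geq-\dim Q$. By \eqref{=purity},
$$R(Q,j^!\cP)=\Gamma\big(Q_\R,\mathcal H^{-\dim Q}(j^!\cP)\otimes
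\mathrm{or}\big).$$
Filter $\Omega$ by closed unions of orbits and use the long exact sequences of
local cohomology. If $R(\Omega,\cP)\ne0$, then one of the displayed groups is
non-zero. For that orbit $Q_\R\ne\emptyset$, so $Q=Q_\sigma$. Moreover
$\mathcal H^{-\dim Q}(j^!\cP)$ contains some $\cL_e$, and (i) follows by
adjunction.

In case (ii), $\mathcal H^{-\dim Q}(j^!\cP)=0$ for every orbit $Q$ in the
boundary of $Q_\sigma$. So no non-zero class is supported on the boundary.
\end{proof}

\begin{cor}\label{cor:map}
Let $M$ have regular infinitesimal character $\lambda^\sharp$, and let
$\Phi(M)\ne0$. Then for some $\psi$ there is a non-zero map
$M\to I(\psi^\sharp)$ whose image is killed by every $E_{\lambda_i-1/2}$. If
$M$ is irreducible, then $M\cong L(\psi^\sharp)$.
\end{cor}

\begin{proof}
By the Riemann--Hilbert correspondence, Proposition \ref{prop:crit} and Lemma
\ref{lem:supp}(i) give a non-zero map $\cM\to\nabla(\sigma,e)$. It corresponds
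to a non-zero map $M\to\Gamma(X,\nabla(\sigma,e))$. Now apply Theorems
\ref{thm:BB}(ii) and \ref{thm:std}(ii).
\end{proof}

\section{Construction of the $H$-invariant functional}\label{sec:exist}

The goal of this section is the following proposition.

\begin{prop}\label{prop:exist}
If $e$ is constant on the fixed points of each block, then
$R(\Omega,\IC(Q_\sigma,\cL_e))\ne0$.
\end{prop}

\begin{lemma}\label{lem:res}
For every involution $\sigma$, there is a projective birational morphism
$f:Z\to\overline{Q_\sigma}$ defined over $\R$ such that $Z$ is smooth, $f$ is an
isomorphism over $Q_\sigma$, and $Z_\R$ is non-empty and orientable.
\end{lemma}

\begin{proof}
Let $r$ be the number of $2$-cycles of $\sigma$. We argue by descending
induction on the length of $\sigma$, constructing $K$-equivariant resolutions.
Call $i$ an \emph{ascent} if $\sigma(i)<\sigma(i+1)$.

Suppose first that at every ascent both $i$ and $i+1$ are fixed. Then the fixed
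points form an interval, and $\sigma$ decreases on either side of it. Hence
$\sigma=(1\ n)(2\ n{-}1)\cdots(r\ n{+}1{-}r)$. In this case
$$\overline{Q_\sigma}=\{V\in X: V_{n-i}=V_i^\perp\text{ for }1\le i\le r\}$$
is smooth, and we take it for $Z$. The manifold $Z_\R$ is a tower of bundles of
quaternionic projective spaces over the manifold of $c$-stable isotropic flags
$V_1\subset\dots\subset V_r$. The latter is non-empty since $2r\le n$. By
Witt's theorem it is homogeneous under $\SO^*(2n)$, and the stabilizer is
connected, with Levi factor $\GL_1(\HH)^r\times\SO^*(2n-4r)$. So this base is
orientable. The vertical tangent bundle of a quaternionic projective bundle has
the connected structure group $\GL_1(\HH)\times\GL_k(\HH)$, so it is orientable
too. Thus $Z_\R$ is orientable.

Otherwise, take an ascent $i$ such that $i,i+1$ are not both fixed. Put
$s=(i\ i{+}1)$ and $\sigma'=s\sigma s$. Then $\sigma'$ is longer than $\sigma$,
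we have $\sigma'(i)>\sigma'(i+1)$, and $\sigma'(i)\ne i+1$. So there is
$l\ne i$ with $\sigma'(i+1)\le l<\sigma'(i)$. For $V\in Q_{\sigma'}$ we have
$$V_i=V_{i-1}+(V_{i+1}\cap V_l^\perp).$$
Therefore the projection $p:X\to X_i$ that forgets $V_i$ is injective on
$Q_{\sigma'}$. The fiber of $p$ through $V$ is the Grassmannian of planes in
$V_{i+1}/V_{i-1}$. The planes complementary to $V_i/V_{i-1}$ give flags in
$Q_\sigma$, so $Q_\sigma$ is open and dense in $p^{-1}p(Q_{\sigma'})$.

Let $Z'$ be the resolution for $\sigma'$, and put $Z=Z'\times_{X_i}X$. The
boundary of $Q_{\sigma'}$ consists of orbits of smaller dimension, so its image
misses the orbit $p(Q_{\sigma'})$. Hence $Z\to X$ is birational onto
$\overline{Q_\sigma}$ and is an isomorphism over $Q_\sigma$. Finally,
$Z_\R\to Z'_\R$ is a bundle of quaternionic projective lines, so $Z_\R$ is
non-empty and orientable.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exist}]
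Assume first that $e=0$. Let $f:Z\to X$ be given by Lemma \ref{lem:res}, and
put $d=\dim Z$. By \eqref{=purity}, an orientation of $Z_\R$ is a class in
$R(Z,\C[d])$. Since $f(Z_\R)\subset X_\R$, it defines a class
$\xi\in R(X,Rf_*\C[d])$.

The set $Z_\R$ is Zariski dense in a component of $Z$, so it meets
$f^{-1}(Q_\sigma)$. The restriction of $\xi$ to the complement of the boundary
of $Q_\sigma$ is therefore an orientation of the non-empty manifold
$(Q_\sigma)_\R$. In particular it is non-zero. By the decomposition theorem
\cite{BBD}, $Rf_*\C[d]$ is the direct sum of $\IC(Q_\sigma,\C)$ and a complex
supported on the boundary. So the component of $\xi$ in the first summand
remains non-zero after restriction to $\Omega$.

In general, let $e_\beta$ be the value of $e$ on the block $\beta$, chosen
arbitrarily if $\beta$ has no fixed point. The Gram determinants make
$\mathcal E=\bigotimes\ell_\beta^{e_\beta}$ a local system on $\Omega$, and
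$\mathcal E|_{Q_\sigma}\cong\cL_e$. Thus
$\IC(Q_\sigma,\cL_e)=\IC(Q_\sigma,\C)\otimes\mathcal E$. Normalizing the
positive rays of the $\ell_\beta$ trivializes $\mathcal E$ over $\Omega_\R$, so
tensoring with $\mathcal E$ does not change $R(\Omega,\cdot)$.
\end{proof}

\section{Non-existence of an $H$-invariant functional for unequal signs}
\label{sec:non}

Here we prove the converse of Proposition \ref{prop:exist}.

\begin{prop}\label{prop:non}
If $e_i\ne e_j$ for two fixed points $i,j$ in the same block, then
$R(\Omega,\IC(Q_\sigma,\cL_e))=0$.
\end{prop}

The group in question depends only on the blocks and on $(\sigma,e)$. We first
show that its non-vanishing passes to smaller rank.

\begin{lemma}\label{lem:del}
Let $\Omega',\sigma',e'$ be the data obtained by deleting the indices $1$ and
$\sigma(1)$, or the indices $n$ and $\sigma(n)$. If
$R(\Omega,\IC(Q_\sigma,\cL_e))\ne0$, then
$R(\Omega',\IC(Q_{\sigma'},\cL_{e'}))\ne0$.
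\end{lemma}

\begin{proof}
The map $(V_i)\mapsto(V_{n-i}^\perp)$ is a real equivariant automorphism of $X$
which reverses the order of the indices. So it suffices to treat the first
case. Put $k=\sigma(1)$, and note that $k$ lies in the first block.

Let $\xi$ be a non-zero class. By Lemma \ref{lem:supp}(ii) it is non-zero at
some real point $V^0\in Q_\sigma$. Put $W=V^0_1$, and
$$O=\{V\in\Omega:V_k+V_1^\perp=\C^{2n}\},\qquad
Y=\{V\in O:V_{k-1}\subset V_1^\perp\}.$$
The set $O$ is open, $Y$ is closed in $O$, and $Q_\sigma\subset Y$. The map
$V\mapsto V_1$ fibers $Y$ equivariantly over the orbit $KW$. This orbit consists
of the non-degenerate planes if $k=1$, and of the isotropic planes if $k>1$.
Let $Y_W$ be the fiber over $W$.

The space $W'=W^\perp/(W\cap W^\perp)$ inherits a quaternionic structure and a
non-degenerate form. It is isomorphic to the standard model of its dimension,
because non-degenerate skew-Hermitian forms over $\HH$ are classified by rank.
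The images of the $V_l\cap W^\perp$ form a flag in $W'$, which gives a real
morphism $g:Y_W\to\Omega'$.

If $k=1$, then $g$ is an isomorphism. If $k>1$, then $g(V)$ determines
$V_1,\dots,V_{k-1}$ and all the $V_l\cap W^\perp$. It remains to choose $V_k$,
so $g$ is an affine bundle with fiber
$\Hom(\C^{2n}/W^\perp,W^\perp/V_{k-1})$. The corresponding vector bundle is
defined over the whole flag variety of $W'$, whose real locus is simply
connected. Hence the real fibers of $g$ can be oriented consistently.

For $V\in Y_W$ and $k>1$, choose an isotropic plane $W^*\subset V_k$ dual to
$W$. The flag then splits along $W\oplus W^*$ and its orthogonal complement.
For $k=1$ it splits along $W$ and $W^\perp$. In both cases we see that
$Q_\sigma\cap Y_W=g^{-1}(Q_{\sigma'})$, and that $\cL_e$ restricts to
$g^*\cL_{e'}$.

Choose a local section of $K\to KW$ through the identity, compatible with
complex conjugation, over a polydisc $\Delta$. It identifies a neighborhood of
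$Y_W$ in $Y$ with $\Delta\times Y_W$. Let $h:\Delta\times Y_W\to\Omega'$ be the
submersion induced by $g$, and let $d$ be its relative dimension. By
equivariance, $\IC(Q_\sigma,\cL_e)$ is $h^*\cP'[d]=h^!\cP'[-d]$ on this
neighborhood, where $\cP'=\IC(Q_{\sigma'},\cL_{e'})$. Since the real fibers are
oriented,
$$i^!h^!\cP'[-d]=h_\R^!\,i^!\cP'[-d]=h_\R^*\,i^!\cP'.$$
The map $h_\R$ is a fiber bundle with contractible fibers. Therefore
$R(\Delta\times Y_W,h^*\cP'[d])=R(\Omega',\cP')$. The restriction of $\xi$ is a
non-zero element of this group.
\end{proof}

\begin{lemma}\label{lem:odd}
Let $y$ be an involution as in Theorem \ref{thm:dual}, and suppose that $v_1$
and $v_N$ are eigenvectors of $y$ with the same eigenvalue. Then a generic
strictly upper triangular matrix anticommuting with $y$ has a largest Jordan
block of odd size.
\end{lemma}

\begin{proof}
We may assume that the eigenvalue is $1$. Let $S^\pm$ be the eigenspaces of
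$y$, and let $\mathfrak n$ be the space of matrices in question. A generic
$u\in\mathfrak n$ has the largest possible nilpotency order $k$. Suppose that
$k$ is even. Then $u^{k-1}$ is non-zero and maps $S^\pm$ to $S^\mp$.

If $u^{k-1}v\ne0$ for some $v\in S^+$, choose a functional $\alpha$ that
vanishes on $S^+$ and has $\alpha(u^{k-1}v)=1$. Then
$u'=u+v_1\otimes\alpha$ lies in $\mathfrak n$. Since $u'v_1=0$, we have
$u'^kv=v_1\neq0$.

Otherwise $u^{k-1}w\ne0$ for some $w\in S^-$. The last coordinate $\alpha$
vanishes on $S^-$, so $u'=u+w\otimes\alpha$ lies in $\mathfrak n$. Since
$\alpha\circ u'=0$, we have $u'^kv_N=u^{k-1}w\ne0$.

In both cases this contradicts the maximality of $k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:non}]
Let $i<j$, and suppose that the group is non-zero. Apply Lemma \ref{lem:del} at
the first index as long as $i>1$, and at the last index as long as $j<n$. The
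fixed points $i$ and $j$ are never deleted. So we may assume that $i=1$ and
$j=n$. There is then only one block, and we may take $\lambda_l=2l-n-1$ and
$\mu_l=0$ for all $l$.

By Theorem \ref{thm:BB}(i) and Proposition \ref{prop:crit}, the module
$\pi=L(\psi(\sigma,e)^\sharp)$ is distinguished. Its involution $y$ acts on
$v_1$ by $(-1)^{1+e_1}$ and on $v_{2n}$ by $(-1)^{e_n}$. These signs agree,
since $e_1\neq e_n$. By Lemma \ref{lem:odd} and Theorem \ref{thm:dual}, the
matrices in $\cO(\pi)$ have an odd number of Jordan blocks. Hence they have odd
rank.

On the other hand, $\fh^\perp$ consists of the matrices $u$ for which $Ju$ is
skew-symmetric, and these have even rank. This contradicts Theorem
\ref{thm:GS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Condition (i) is necessary by Corollary \ref{cor:map}. So let
$\pi=L(\psi(\sigma,e)^\sharp)$. By Theorem \ref{thm:BB}(i) and Proposition
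\ref{prop:crit}, $\pi$ is distinguished if and only if
$R(\Omega,\IC(Q_\sigma,\cL_e))\ne0$. By Propositions \ref{prop:exist} and
\ref{prop:non} and by \eqref{=signs}, this is equivalent to condition (ii).
\end{proof}

\section{Singular infinitesimal characters}\label{sec:sing}

\subsection{Translation of invariant functionals}

\begin{lemma}\label{lem:EF}
If a module $M$ of $G$ has an infinitesimal character, then
$\Phi(F_aM)\cong\Phi(E_{a+1}M)$ for every $a\in\C$.
\end{lemma}

\begin{proof}
Let $\Xi$ and $\Xi'$ be the actions of $\sum e_{ij}\otimes e_{ji}$ on
$M\otimes S$ and on $M\otimes S^*$. The Casimir element $\sum e_{ij}e_{ji}$
acts on $S$ and on $S^*$ by $2n$. Its eigenvalue at an infinitesimal character
is the sum of the squares of the entries, up to an additive constant. Hence
$F_aM$ is the generalized eigenspace of $\Xi$ for $a+\half-n$, and $E_bM$ is
the generalized eigenspace of $\Xi'$ for $-b-\half-n$.

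Identify $S^*$ with $S$ by the symplectic form. The two actions of $\fh$ agree,
and the two actions of $\fh^\perp$ are opposite. Thus
$\Xi+\Xi'=2\sum z_k\otimes z^k$, where $z_k$ and $z^k$ are dual bases of $\fh$
for the trace form. The operator $\sum z_kz^k$ acts on $S$ by
$\dim\fh/2n=n+\half$. So for $\phi\in\Phi(M\otimes S)$ we have
$$\phi\big((\Xi+\Xi')(m\otimes v)\big)=-2\sum_k\phi(m\otimes z_kz^kv)
=-(2n+1)\,\phi(m\otimes v).$$
Therefore, on $\Phi(M\otimes S)$, the generalized eigenspace of $\Xi$ for
$a+\half-n$ coincides with that of $\Xi'$ for $-(a+1)-\half-n$.
\end{proof}

\begin{cor}\label{cor:move}
If $\Phi(M)\ne0$ and $F_{a+1}$ kills no irreducible quotient of $M$, then
$\Phi(F_aF_{a+1}M)\neq0$.
\end{cor}

\begin{proof}
The cokernel of the counit $E_{a+1}F_{a+1}M\to M$ is killed by $F_{a+1}$, so it
is zero. Hence $\Phi(M)$ embeds in
$\Phi(E_{a+1}F_{a+1}M)\cong\Phi(F_aF_{a+1}M)$.
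\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
Let $\pi$ be irreducible and distinguished. Its infinitesimal character is
$\lambda^\sharp$, with $\lambda$ numbered as in \S\ref{sec:coh}. Put
$\lambda_i^+=\lambda_i+2(i-1)$. Then $(\lambda^+)^\sharp$ is regular.

\smallskip
\emph{Step 1: translation to a regular infinitesimal character.}
Raise $\lambda_n$ to $\lambda_n^+$ in unit steps, then raise $\lambda_{n-1}$ to
$\lambda_{n-1}^+$, and so on. When a coordinate moves from $b$ to $b+1$, no
other coordinate equals $b+1$ or $b+2$. Put $a=b-\half$. Before the move, the
infinitesimal character contains $a+1$ but not $a+2$. By \eqref{=faithful} and
Corollary \ref{cor:move}, the functor $F_aF_{a+1}$ preserves the non-vanishing
of $\Phi$.

Applying these functors in turn to $\pi$, we get a module $M$ with
infinitesimal character $(\lambda^+)^\sharp$ and with $\Phi(M)\ne0$. Let $T$ be
the adjoint of their composite. It is the composite of the functors
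$E_{a+1}E_a$ in the reverse order. By Corollary \ref{cor:map} there is a
non-zero map $M\to I((\psi^+)^\sharp)$, for some $\psi^+$, whose image $M'$ is
killed by every $E_{\lambda_i^+-1/2}$.

\smallskip
\emph{Step 2: the image lies in a product of modules $U(\tau)$.}
Each irreducible summand of $\psi^+$ has an interval
$[\lambda_i^+,\lambda_j^+]$. List the summands as $\tau_1,\dots,\tau_k$, block
by block, and within a block in the lexicographic order of the triples
$(\lambda_i,\lambda_j,i)$. This sequence is ordered. Coordinates of $\lambda^+$
in one block differ by at least $2$, so the sequence
$\nu^{-1/2}\tau_1,\nu^{1/2}\tau_1,\nu^{-1/2}\tau_2,\dots$ is ordered as well.
Thus its product is $I((\psi^+)^\sharp)$.

Fix $t$, let $[p,q]$ be the interval of $\tau_t$, and put $a=p-\half$. Consider
the quotient $M_1\times C(\tau_t)\times M_2$ of this product, where $M_1$ and
$M_2$ collect the other factors. By Theorem \ref{thm:Speh}(ii), the module
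$C(\tau_t)$ is irreducible and $E_aC(\tau_t)\ne0$. So $C(\tau_t)$ embeds in
$F_aE_aC(\tau_t)$. The entry $a$ does not occur in the infinitesimal characters
of $M_1$ and $M_2$. By (T2), the quotient therefore embeds in
$F_a(M_1\times E_aC(\tau_t)\times M_2)$. Since $E_aM'=0$, adjunction shows that
$M'$ maps to zero in this quotient.

This holds for every $t$, so
$$M'\subset\Sigma:=U(\tau_1)\times\dots\times U(\tau_k).$$
By adjunction, $\Hom(\pi,T\Sigma)=\Hom(M,\Sigma)\ne0$.

\smallskip
\emph{Step 3: computation of $T\Sigma$.}
If $\tau=D(\lambda_i^+,\lambda_j^+)$, put $\bar\tau=D(\lambda_i,\lambda_j)$. If
$\tau$ is a character with interval $[\lambda_i^+,\lambda_i^+]$, put
$\bar\tau=\tau x^{\lambda_i-\lambda_i^+}$. We claim that
$$T\Sigma\cong U(\bar\tau_1)\times\dots\times U(\bar\tau_k).$$

Consider one step $E_{a+1}E_a$, which lowers a coordinate from $b+1$ to $b$. By
induction it is applied to a product of modules $U(\tau)$. Each factor belongs
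to a coherent family that is skew-symmetric in each pair. This is the family
$\Theta$ for $\GL_4(\R)$, or the family of finite-dimensional modules of
$\GL_2(\R)$. The entry $a+1$ is the lower member of the pair of $b+1$. Every
other occurrence of $a+1$ is the upper member of a pair $\{a,a+1\}$, and
lowering it gives zero by skew-symmetry. The entry $a+2$ occurs only once.

By (T2) and (T3), the functor $E_{a+1}E_a$ therefore acts only on the factor
containing the pair of $b+1$, and shifts this pair down by one. On a character
of $\GL_2(\R)$ this is the twist by $\det^{-1}$. On $U(D(p,q))$ it lowers $p$
or $q$ by one, by Theorem \ref{thm:Speh}(i). This proves the claim.

\smallskip
\emph{Step 4: the socle of $T\Sigma$.}
Let $\psi=\bigoplus\bar\tau_t$. Let $\psi_{[p,q]}$ be the sum of those
$\bar\tau_t$ whose irreducible summands have interval $[p,q]$. The
corresponding factors $U(\bar\tau_t)$ are adjacent in the product, and they are
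twists of unitary modules by the same character $\nu^{(p+q)/2}$. By Theorem
\ref{thm:std}(iii), their product is $L(\psi_{[p,q]}^\sharp)$. It embeds in
$I(\psi_{[p,q]}^\sharp)$.

Within a block, the distinct intervals appear in increasing lexicographic
order. Suppose that $[p',q']$ comes after $[p,q]$. If a summand of
$\psi_{[p',q']}^\sharp$ preceded a summand of $\psi_{[p,q]}^\sharp$ for
$\prec$, then $p-p'$ and $q-q'$ would both be non-negative integers. This is
impossible. Summands from different blocks are incomparable. So the product of
the modules $I(\psi_{[p,q]}^\sharp)$ is $I(\psi^\sharp)$.

We have shown that $\pi$ embeds in $I(\psi^\sharp)$. Hence
$\pi\cong L(\psi^\sharp)$. \qed

\subsection{Proof of Corollary \ref{cor:C}}
The parameter of $\delta_m$ has $n$ irreducible summands, while a parameter of
Speh type has an even number of them. So for odd $n$ the result follows from
Theorem \ref{thm:B}.

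Let $n$ be even. Then the parameter is of Speh type and has no one-dimensional
summands, so Theorem \ref{thm:A} applies for $m\ge n$. It remains to show that
if $m\geq2$ and $\delta_m(a)$ is distinguished, then so is $\delta_{m-1}(a+1)$.

Put $b=a+m$ and $M_n=\delta_m(a)$, and define $M_j=F_{a+j}M_{j+1}$ for
$j=n-1,\dots,0$. By (T3) and skew-symmetry,
$$[M_j]=\Theta(a,\dots,a+j-1,\ a+j+1,\dots,a+n;\ \ b,\dots,b+n-1).$$
In particular $M_0\cong\delta_{m-1}(a+1)$, so no $M_j$ is zero. We apply
Corollary \ref{cor:move} $n/2$ times. For this it suffices to show that $F_t$,
where $t=a+j$, kills no irreducible quotient of $M_{j+1}$.

If $t\ne b-1$, then $m_t-m_{t+1}=1$ for $M_{j+1}$, and \eqref{=faithful}
applies. For the case $t=b-1$ it is enough to know that $M_{j+1}$ is
irreducible. Consider any earlier step, so that $t-b\geq0$. Then
$[E_tM_j]=[M_{j+1}]$ by (T3), and $E_t$ kills no composition factor of $M_j$ by
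\eqref{=faithful}. So $M_j$ is irreducible whenever $M_{j+1}$ is. Since $M_n$ is
irreducible, this completes the proof. \qed

\begin{thebibliography}{KKMOOT}
\bibitem[ABV]{ABV} J. Adams, D. Barbasch, D. Vogan, \emph{The Langlands
classification and irreducible characters for real reductive groups}, Progr.
Math. 104, Birkh\"auser, 1992.
\bibitem[AOS]{AOS} A. Aizenbud, O. Offen, E. Sayag, \emph{Disjoint pairs for
$\GL_n(\R)$ and $\GL_n(\C)$}, C. R. Math. Acad. Sci. Paris 350 (2012).
\bibitem[AS]{AS} A. Aizenbud, E. Sayag, \emph{Invariant distributions on
non-distinguished nilpotent orbits with application to the Gelfand property of
$(\GL_{2n}(\R),\Sp_{2n}(\R))$}, J. Lie Theory 22 (2012).
\bibitem[BD]{BD} E. van den Ban, P. Delorme, \emph{Quelques propri\'et\'es des
repr\'esentations sph\'eriques pour les espaces sym\'etriques r\'eductifs},
J. Funct. Anal. 80 (1988).
\bibitem[BB]{BB} A. Beilinson, J. Bernstein, \emph{Localisation de
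$\fg$-modules}, C. R. Acad. Sci. Paris 292 (1981).
\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein, P. Deligne, \emph{Faisceaux
pervers}, Ast\'erisque 100 (1982).
\bibitem[FJ]{FJ} M. Flensted-Jensen, \emph{Discrete series for semisimple
symmetric spaces}, Ann. of Math. 111 (1980).
\bibitem[GOSS]{GOSS} D. Gourevitch, O. Offen, S. Sahi, E. Sayag,
\emph{Existence of Klyachko models for $\GL(n,\R)$ and $\GL(n,\C)$}, J. Funct.
Anal. 262 (2012).
\bibitem[GSS]{GSS} D. Gourevitch, S. Sahi, E. Sayag, \emph{Invariant
functionals on Speh representations}, Transform. Groups 20 (2015),
arXiv:1405.2713.
\bibitem[GS]{GS} D. Gourevitch, E. Sayag, \emph{Annihilator varieties of
distinguished modules of reductive Lie algebras}, arXiv:2001.11746.
\bibitem[HMSW]{HMSW} H. Hecht, D. Mili\v ci\'c, W. Schmid, J. Wolf,
\emph{Localization and standard modules for real semisimple Lie groups I},
Invent. Math. 90 (1987).
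\bibitem[KKMOOT]{KKMOOT} M. Kashiwara, A. Kowata, K. Minemura, K. Okamoto,
T. Oshima, M. Tanaka, \emph{Eigenfunctions of invariant differential operators
on a symmetric space}, Ann. of Math. 107 (1978).
\bibitem[KS]{KS} M. Kashiwara, P. Schapira, \emph{Sheaves on manifolds},
Springer, 1990.
\bibitem[KV]{KV} A. Knapp, D. Vogan, \emph{Cohomological induction and unitary
representations}, Princeton University Press, 1995.
\bibitem[KoSp]{KoSp} T. Kobayashi, B. Speh, \emph{How does the restriction of
representations change under translations? A story for the general linear
groups and the unitary groups}, arXiv:2502.08479.
\bibitem[Mit]{Mit} A. Mitra, \emph{On representations of $\GL_{2n}(F)$ with a
symplectic period}, arXiv:1601.03611.
\bibitem[MOS]{MOS} A. Mitra, O. Offen, E. Sayag, \emph{Klyachko models for
ladder representations}, Doc. Math. 22 (2017), arXiv:1605.09197.
\bibitem[Moe]{Moe} C. M\oe glin, \emph{Representations of $\GL(n)$ over the
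real field}, Proc. Sympos. Pure Math. 61 (1997).
\bibitem[OM]{OM} T. Oshima, T. Matsuki, \emph{A description of discrete series
for semisimple symmetric spaces}, Adv. Stud. Pure Math. 4 (1984).
\bibitem[Sht]{Sht} G. Shtotland, \emph{Relative Kazhdan--Lusztig isomorphism
for $\GL_{2n}/\Sp_{2n}$}, arXiv:2601.22846.
\bibitem[Spe]{Speh} B. Speh, \emph{Unitary representations of $\GL(n,\R)$ with
non-trivial $(\fg,K)$-cohomology}, Invent. Math. 71 (1983).
\bibitem[Tra]{Tr} P. Trapa, \emph{Generalized Robinson--Schensted algorithms
for real groups}, Int. Math. Res. Not. (1999).
\bibitem[V1]{V1} D. Vogan, \emph{Irreducible characters of semisimple Lie
groups III}, Invent. Math. 71 (1983).
\bibitem[V2]{V2} D. Vogan, \emph{Irreducible characters of semisimple Lie
groups IV}, Duke Math. J. 49 (1982).
\bibitem[V3]{V3} D. Vogan, \emph{The unitary dual of $\GL(n)$ over an
Archimedean field}, Invent. Math. 83 (1986).
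\bibitem[V4]{V4} D. Vogan, \emph{Associated varieties and unipotent
representations}, in Harmonic analysis on reductive groups, Progr. Math. 101,
Birkh\"auser, 1991.
\end{thebibliography}
\end{document}
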